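# Generic actions of hyperbolically embedded subgroups extend to free actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ageev determined the pairs $H\le G$ of countable abelian groups for which a generic measure-preserving action of $H$ extends to a free action of $G$ on the same space. We extend this classification to all abelian subgroups of all countable groups that are hyperbolic relative to abelian subgroups. This class contains every abelian group and every hyperbolic group. The main step has no commutativity hypothesis: a generic action of any hyperbolically embedded subgroup of a countable group extends to a free action of the whole group.

## 1. Introduction

Let $(X,m)$ be a standard atomless probability space, and give $\operatorname{Aut}(X,m)$ the weak topology. For a countable group $G$, let $\operatorname{Act}(G)$ be the Polish space of homomorphisms $G\to\operatorname{Aut}(X,m)$. Say that $H\le G$ has the **extension property** if the restrictions to $H$ of the (essentially) free $G$-actions form a comeager subset of $\operatorname{Act}(H)$.

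The property always holds when $H$ is finite, because the free actions of a finite group form a single comeager conjugacy class.

### Previous results

King [Ki] proved the extension property for $n\mathbb Z\le\mathbb Z$. For abelian $G$, Ageev [A1] obtained it for $H=\mathbb Z$, and Melleray [M] for finitely generated $H$. There are continuous versions for $\mathbb Z\le\mathbb R$ [RS] and $\mathbb Z^d\le\mathbb R^d$ [T].

To my knowledge, the strongest result for countable groups is the following. A group is *bounded* if it has finite exponent. Two groups are *weakly isomorphic* if each embeds in the other.

**Ageev's theorem** [A2, Theorems 1.2 and 6.2, Remark 6.3]. *Let $H$ be an infinite subgroup of a countable abelian group $G$. The extension property holds if and only if $H$ is unbounded or $G$ is weakly isomorphic to $H$. In these cases, restriction maps comeager subsets of $\operatorname{Act}(G)$ to comeager subsets of $\operatorname{Act}(H)$.*

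For nonabelian $G$, I know only of the easy case of a free factor, some individual examples, and obstructions; see [Ke, p. 75], [M] and [A2, §7]. Ageev points out that there is no complete answer even for $H=\mathbb Z$.

### New results

For an infinite subgroup $H\le G$, put
$$E(H)=\{g\in G: H\cap gHg^{-1}\text{ is infinite}\}.$$

**Theorem A.** *Let $H$ be an infinite abelian subgroup of a countable group $G$. Assume one of the following:*

1. *$G$ is hyperbolic relative to a finite, possibly empty, family of infinite abelian subgroups;*
2. *$H$ contains a loxodromic WPD element for some action of $G$ on a hyperbolic space.*

*Then $E(H)$ is a subgroup. The pair $H\le G$ has the extension property if and only if both of the following hold:*

- *$E(H)$ is abelian;*
- *$H$ is unbounded, or $E(H)$ is weakly isomorphic to $H$.*

An abelian group $G$ is hyperbolic relative to itself and has $E(H)=G$. In that case Theorem A is exactly Ageev's classification. Case (1) also includes all hyperbolic groups and all limit groups. Case (2) includes cyclic groups generated by pseudo-Anosov mapping classes or by fully irreducible elements of $\operatorname{Out}(F_n)$.

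We deduce Theorem A from Ageev's theorem and the following result, in which $H$ need not be abelian, amenable or finitely generated.

**Theorem B.** *If $H$ is a hyperbolically embedded subgroup of a countable group $G$, then $H\le G$ has the extension property.*

This covers peripheral subgroups of arbitrary countable relatively hyperbolic groups, and almost malnormal quasiconvex subgroups of hyperbolic groups.

**Corollary C.**

1. *Let $G$ be a torsion-free hyperbolic group and $1\ne g\in G$. A generic $T\in\operatorname{Aut}(X,m)$ equals $\alpha(g)$ for some free action $\alpha$ of $G$. In particular, the word map of every nontrivial word has comeager image in $\operatorname{Aut}(X,m)$.*
2. *Every countable acylindrically hyperbolic group without nontrivial finite normal subgroups has a free action whose image is dense in $\operatorname{Aut}(X,m)$. In particular, $\operatorname{Aut}(X,m)$ has dense countable subgroups with property (T).*

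King's theorem is the case of the words $x^n$ in (1).

### Method

The proofs in the abelian case show that a generic $G$-action restricts to a generic $H$-action. That statement is false in our setting. If $G$ has property (T) and $H\cong\mathbb Z$, a generic $G$-action restricts to a nonergodic action [A2, §7, Example 4].

We therefore construct a special class of $G$-invariant processes. In this class, the law on a thickened copy of $H$ can be changed at long range, and the new law again extends to a process in the class. Sections 2 and 3 supply the geometry, and Section 4 constructs the processes. Section 5 applies the locally dense point method of King and Ageev inside this class. Section 6 proves Theorem A and Corollary C.

## 2. Projections and heights

In Sections 2–5, $H$ is an infinite hyperbolically embedded subgroup of a countable group $G$. We recall the definition from [DGO].

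Let $S\subset G$ be such that $S\cup H$ generates $G$. Let $\Gamma$ be the Cayley graph for the alphabet $S\sqcup H$, with path metric $d$. For a left coset $Y$ of $H$, a *$Y$-edge* is an $H$-labelled edge with endpoints in $Y$. The subgroup $H$ is *hyperbolically embedded* if $S$ can be chosen so that:

- $\Gamma$ is hyperbolic;
- for each $r$, only finitely many $h\in H$ are joined to $1$ by a path of length at most $r$ containing no $Y$-edge for the coset $Y=H$.

Fix also a proper, left-invariant, integer-valued metric $\rho$ on $G$. **All diameters refer to $\rho$.** The letters $Y,Z,Z'$ denote left cosets of $H$.

The bound on isolated components of geodesic polygons [DGO, Proposition 4.14; 4.13 in some versions], together with the second condition above, gives an integer $\theta\ge1$ with the following property.

> **(I)** If $a,b\in Y$ are joined by a concatenation of at most five geodesics of $\Gamma$ containing no $Y$-edge, then $\rho(a,b)\le\theta$.

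A *root* is either a point of $G$ or a left coset of $H$. For roots $u,v\ne Y$, put
$$\pi_Y(u)=\{y\in Y:d(u,y)=d(u,Y)\},\qquad d_Y(u,v)=\operatorname{diam}\bigl(\pi_Y(u)\cup\pi_Y(v)\bigr).$$
These definitions are $G$-equivariant. Each $d_Y$ is symmetric and satisfies the triangle inequality.

The next lemma gives the strong projection axioms of Bestvina, Bromberg, Fujiwara and Sisto [BBFS, §5.1]. We include a proof because we also allow points as roots.

**Lemma 2.1.**

(a) *We have $d_Y(u,u)\le\theta$. For fixed $u,v$, only finitely many $Y$ satisfy $d_Y(u,v)>\theta$.*

(b) *If $d_Y(u,Z)>\theta$, then $u\ne Z$ and $\pi_Z(u)=\pi_Z(Y)$.*

*Proof.* Suppose some shortest path from $u$ to $v$ has no $Y$-edge. Join $a\in\pi_Y(u)$ to $b\in\pi_Y(v)$ by five pieces: a shortest path from $a$ to $u$, at most one edge inside $u$, the given path, at most one edge inside $v$, and a shortest path from $v$ to $b$. None contains a $Y$-edge, so $\rho(a,b)\le\theta$ by (I).

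Taking $u=v$ gives $d_Y(u,u)\le\theta$. It follows that if $d_Y(u,v)>\theta$, then every shortest path from $u$ to $v$ has a $Y$-edge. This proves (a).

In (b), $u\ne Z$ by (a). Let $z\in\pi_Z(u)$ and $z'\in\pi_Z(Y)$. A shortest path from $u$ to $z$ has a $Y$-edge, so
$$d(u,Z)\ge d(u,Y)+1+d(Y,z)\ge d(u,Y)+1+d(Y,z')\ge d(u,z')\ge d(u,Z).$$
Equality holds throughout. Hence $z\in\pi_Z(Y)$ and $z'\in\pi_Z(u)$. ∎

Write $[t]=\max(t-3\theta,0)$, and define the *height*
$$\lambda(u,v)=\sum_{Z\ne u,v}[d_Z(u,v)].$$
It is a nonnegative integer by Lemma 2.1(a).

**Lemma 2.2.** *If $z\in G$ and $d_Y(u,z)>2\theta$, then*
$$\lambda(u,z)=\lambda(u,Y)+[d_Y(u,z)]+\lambda(Y,z).$$

*Proof.* Let $Z\ne u,Y$. One of $d_Y(u,Z)$ and $d_Y(z,Z)$ exceeds $\theta$, so $\pi_Z(Y)$ equals $\pi_Z(u)$ or $\pi_Z(z)$. In either case,
$$[d_Z(u,z)]=[d_Z(u,Y)]+[d_Z(Y,z)].$$
If $u$ is a coset, the sum $\lambda(Y,z)$ also has a term indexed by $u$. That term vanishes, since $\pi_u(z)=\pi_u(Y)$ by Lemma 2.1(b). Now sum over $Z$. ∎

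A *tube* is a set $L=HF$ with $F\subset G$ finite and nonempty. For $Y=gH$, put $L_Y=gL$. Each point of $G$ lies in $L_Y$ for only finitely many $Y$. The pairs $(Y,z)$ with $z\in L_Y$ form finitely many $G$-orbits.

For $z\in L_Y$ and a root $u\ne Y$, define the *past*
$$P_Y(u,z)=\{z'\in L_Y:\lambda(u,z')\le\lambda(u,z)\}.$$

**Lemma 2.3.** *Each tube $L$ has constants $R,w>0$, with $R$ nondecreasing under inclusion of tubes, such that the following hold for all $z\in L_Y$ and $u\ne Y$.*

(a) *$d_Z(Y,z)\le R$ for every $Z\ne Y$.*

(b) *$P_Y(u,z)$ is finite.*

(c) *If $\operatorname{diam}P_Y(u,z)>w$, then $d_Y(u,z)>2R+3\theta$. In that case $P_Y(v,z)=P_Y(u,z)$ for every root $v\ne Y$ with $\pi_Y(v)=\pi_Y(u)$.*

*Proof.* Put
$$R=\theta+\max_{(Y,z):\,z\in L_Y}\ \sum_{Z\ne Y:\ d_Z(Y,z)>\theta}d_Z(Y,z).$$
This is finite and monotone in $L$, and it gives (a). We claim that
$$\bigl|\lambda(u,z)-\lambda(u,Y)-[d_Y(u,z)]\bigr|\le R\qquad(z\in L_Y,\ u\ne Y).\tag{1}$$

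The expression inside the absolute value is
$$\sum_{Z\ne u,Y}\bigl([d_Z(u,z)]-[d_Z(u,Y)]\bigr),$$
and the term indexed by $Z$ has absolute value at most $d_Z(Y,z)$. So it suffices to show that at most one nonzero term has $d_Z(Y,z)\le\theta$.

For such a term, $\pi_Z(z)\ne\pi_Z(Y)$, and both $d_Z(u,z)$ and $d_Z(u,Y)$ exceed $2\theta$. Suppose distinct $Z,Z'$ give such terms. By Lemma 2.1, at least one of $d_{Z'}(u,Z)$ and $d_Z(u,Z')$ is at most $\theta$; say the first. Then $d_{Z'}(z,Z)>\theta$ and $d_{Z'}(Y,Z)>\theta$. Hence $\pi_Z(z)=\pi_Z(Z')=\pi_Z(Y)$, a contradiction. This proves (1).

Choose $R'$ bounding $\rho(z',\pi_Y(z'))$ for all $Y$ and $z'\in L_Y$. By (1), every $z'\in P_Y(u,z)$ satisfies $d_Y(u,z')\le d_Y(u,z)+2R+3\theta$. So $P_Y(u,z)$ lies in a $\rho$-ball of radius $d_Y(u,z)+2R+3\theta+R'$. This proves (b). It also proves the first assertion of (c), with $w=2(4R+6\theta+R')$.

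Finally, suppose $d_Y(u,z)>2R+3\theta$, and let $z'\in L_Y$. If $d_Y(u,z')\le2\theta$, then $z'\in P_Y(u,z)$ by (1). Otherwise, by Lemma 2.2, $z'\in P_Y(u,z)$ exactly when
$$[d_Y(u,z')]+\lambda(Y,z')\le[d_Y(u,z)]+\lambda(Y,z).$$
This description depends on $u$ only through $\pi_Y(u)$. ∎

## 3. Nested tubes and convex sets

Suppose we are given tubes $L^1\subset L^2\subset\cdots$ and positive numbers $w_1,w_2,\dots$. Let $B\subset G$ be finite and $z\in B$. Call a pair $(j,Z)$ *large at $(B,z)$* if
$$z\in L^j_Z\quad\text{and}\quad\operatorname{diam}(B\cap L^j_Z)>w_j.$$
We call $j$ the *level* of the pair.

The point $z$ is **$n$-removable from $B$** if any two distinct pairs $(j,Z)$, $(k,Y)$ that are large at $(B,z)$, with $j\le k\le n$, satisfy
$$j<k\quad\text{and}\quad B\cap L^j_Z\subset L^k_Y.\tag{2}$$
A set $C\subset G$ is **$n$-convex** if every finite $B\not\subset C$ has an $n$-removable point outside $C$.

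Translates and intersections of $n$-convex sets are $n$-convex, and $n$-convex sets are $(n-1)$-convex. A point that is $n$-removable from $B$ is also $n$-removable from every subset of $B$ containing it. Therefore deleting an $n$-removable point from a finite $n$-convex set leaves an $n$-convex set.

**Proposition 3.1.** *There are tubes $H=L^1\subset L^2\subset\cdots$ with union $G$, and numbers $w_j>0$, such that for every $n\ge1$:*

(a) *the empty set and all sets $L^n_Y$ are $n$-convex;*

(b) *every finite set is contained in a finite $n$-convex set;*

(c) *$\operatorname{diam}(L^n_Y\cap L^n_Z)\le w_n$ whenever $Y\ne Z$.*

*Proof.* Once $L^j$ is chosen, let $R_j,w_j$ be its constants from Lemma 2.3, and let $P^j_Z(u,z)$ denote its pasts. Call $(j,Z)$ *$u$-active at $z$* if
$$Z\ne u,\qquad z\in L^j_Z,\qquad\operatorname{diam}P^j_Z(u,z)>w_j.$$
Call a set $C$ *$(u,n)$-closed* if $P^j_Z(u,z)\subset C$ whenever $z\in C$, $j\le n$, and $(j,Z)$ is $u$-active at $z$. Unions of $(u,n)$-closed sets are $(u,n)$-closed.

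We construct the tubes so that
$$L^k_Y\text{ is }(Y,k-1)\text{-closed for every }Y.\tag{3}$$
For $L^1=H$ this is vacuous. Suppose $L^1,\dots,L^n$ satisfy (3). In the four claims below, all levels are at most $n$.

**Claim 1.** *If $z\in L^k_Y$ and $(j,Z)$ is $Y$-active at $z$, then $j<k$ and $P^j_Z(Y,z)\subset L^k_Y$.*

Lemma 2.3 gives $2R_j<d_Z(Y,z)\le R_k$. Thus $j<k$, and (3) applies.

**Claim 2.** *If distinct pairs $(j,Z)$, $(k,Y)$ are $u$-active at $z$ and $j\le k$, then $j<k$ and $P^j_Z(u,z)\subset P^k_Y(u,z)$.*

This is clear if $Z=Y$. Otherwise,
$$d_Y(u,Z)\ge d_Y(u,z)-d_Y(Z,z)>2R_k+3\theta-R_j>\theta.$$
So $\pi_Z(u)=\pi_Z(Y)$, and Lemma 2.3(c) gives $P^j_Z(u,z)=P^j_Z(Y,z)$. In particular, $(j,Z)$ is $Y$-active at $z$. Claim 1 gives $j<k$ and $P^j_Z(u,z)\subset L^k_Y$, which implies the asserted inclusion.

**Claim 3.** *For every root $u$, each finite set lies in a finite $(u,n)$-closed set.*

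By Claim 2, if some pair is $u$-active at $z$, then there is a unique such pair of highest level. Its past contains the pasts of the others. Draw arrows from $z$ to the finitely many points of that past. We must show that only finitely many points are reachable from any given point.

If not, König's lemma gives a path $z_0\to z_1\to\cdots$ of distinct points. The nonnegative integers $\lambda(u,z_i)$ do not increase, so they are eventually constant. From then on, the highest active pair at $z_i$ is also active at $z_{i+1}$, with the same past. The highest level is therefore nondecreasing, and hence eventually constant. By uniqueness, the highest pair and its past are then constant too. That finite past contains all later $z_i$, a contradiction.

**Claim 4.** *Every $(u,n)$-closed set $C$ is $n$-convex.*

Let $B\not\subset C$ be finite, and let $z$ maximize $\lambda(u,\cdot)$ on $B\setminus C$. We show that $z$ is $n$-removable from $B$.

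Suppose $(j,Z)$ is large at $(B,z)$ and $Z\ne u$. Let $z'$ maximize $\lambda(u,\cdot)$ on $B\cap L^j_Z$. Then $P^j_Z(u,z')\supset B\cap L^j_Z$, so $(j,Z)$ is $u$-active at $z'$. This past contains $z\notin C$, so $z'\notin C$. Hence $\lambda(u,z')=\lambda(u,z)$. We have shown that
$$(j,Z)\text{ is }u\text{-active at }z,\quad\text{and}\quad B\cap L^j_Z\subset P^j_Z(u,z).$$

Now take distinct large pairs $(j,Z)$, $(k,Y)$ with $j\le k$.

- If $Y=Z$, then (2) is clear.
- If $Y\ne Z$ and neither equals $u$, then (2) follows from Claim 2.
- If $Y=u\ne Z$, then (2) follows from Claim 1.
- The case $Z=u\ne Y$ is impossible, since Claim 1 would give $k<j$.

This proves Claim 4.

We can now verify (a)–(c) for this $n$. The set $L^n_Y$ is $(Y,n)$-closed by Claim 1, and so is the empty set. Thus (a) follows from Claim 4. Part (b) follows from Claims 3 and 4. If (c) failed, take two points of $L^n_Y\cap L^n_Z$ at distance greater than $w_n$. The pair $(n,Z)$ would be $Y$-active at one of them that maximizes $\lambda(Y,\cdot)$, contrary to Claim 1.

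To continue the construction, fix an enumeration $g_1,g_2,\dots$ of $G$. Choose a finite $F$ with $HF\supset L^n\cup\{g_n\}$. By Claim 3, we may enlarge $F$ to a finite $(H,n)$-closed set. Put $L^{n+1}=HF$. Since the group $H$ fixes the root $H$, this tube is $(H,n)$-closed. Translating gives (3) for $k=n+1$. ∎

Fix these tubes and constants from now on.

## 4. Extending invariant measures

For a finite alphabet $A$, let $G$ act on $A^G$ by $(gx)_z=x_{g^{-1}z}$. Write $\mu_B$ for the marginal of $\mu$ on $A^B$. For finite $B$, we regard $\mu_B$ as a function of the coordinates in $B$, with $\mu_\varnothing=1$.

A fully supported $G$-invariant probability measure $\mu$ on $A^G$ is **$n$-admissible** if there are functions
$$D^j_{Y,J}:A^J\to(0,\infty)\qquad(1\le j\le n,\ J\subset L^j_Y\text{ finite}),$$
equal to $1$ whenever $\operatorname{diam}J\le w_j$, such that
$$\mu_B=|A|^{-|B|}\prod_{j=1}^n\prod_Y D^j_{Y,\,B\cap L^j_Y}\tag{4}$$
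for every finite $n$-convex $B$. Here $\operatorname{diam}\varnothing=0$, so only finitely many factors differ from $1$. *Admissible* means $n$-admissible for some $n\ge0$.

The uniform product measure is $0$-admissible. An $n$-admissible measure is $(n+1)$-admissible. It also stays $n$-admissible after taking its product with the uniform product measure over another finite alphabet.

The next proposition is an analogue of the classical gluing of compatible marginals along a tree.

**Proposition 4.1.** *Let $\mu$ be $(n-1)$-admissible. Let $\nu$ be a fully supported $H$-invariant probability measure on $A^{L^n}$ such that*
$$\nu_J=\mu_J\quad\text{for all }J\subset L^n\text{ with }\operatorname{diam}J\le w_n.$$
*Then $\nu$ is the marginal on $L^n$ of an $n$-admissible measure $\mu'$.*

*Proof.* For $Y=gH$, let $\nu^Y$ be the translate of $\nu$ by $g$. This is well defined because $\nu$ is $H$-invariant. Put
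$$D^n_{Y,J}=\frac{\nu^Y_J}{\mu_J},\qquad M_B=\mu_B\prod_YD^n_{Y,\,B\cap L^n_Y}.$$
Then $D^n_{Y,J}=1$ when $\operatorname{diam}J\le w_n$. The functions $M_B$ are positive, and their definition is $G$-equivariant.

Let $B$ be finite and $n$-convex, let $z$ be $n$-removable from $B$, and put $B'=B\setminus\{z\}$. We claim that
$$\sum_{x_z\in A}M_B=M_{B'}.\tag{5}$$
If no pair of level $n$ is large at $(B,z)$, then $M_B/M_{B'}=\mu_B/\mu_{B'}$, and (5) follows.

Otherwise there is exactly one such pair $(n,Y)$. Put $J=B\cap L^n_Y$ and $J'=B'\cap L^n_Y$. The sets $B,B',J,J'$ are all $n$-convex, so the product formula (4) for $\mu$, with levels $j\le n-1$, applies to each.

In each of the ratios $\mu_B/\mu_{B'}$ and $\mu_J/\mu_{J'}$, only pairs $(j,Z)$ that are large at $(B,z)$ can contribute. For these pairs, (2) gives $B\cap L^j_Z=J\cap L^j_Z$. So the two ratios are equal, and
$$\frac{M_B}{M_{B'}}=\frac{\mu_B}{\mu_{B'}}\cdot\frac{\nu^Y_J/\mu_J}{\nu^Y_{J'}/\mu_{J'}}=\frac{\nu^Y_J}{\nu^Y_{J'}}.$$
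Summing over $x_z$ proves (5).

If $C\subset B$ are finite and $n$-convex, we can pass from $B$ to $C$ by deleting $n$-removable points one at a time. All intermediate sets are $n$-convex. By (5), $M_C$ is the marginal of $M_B$. Taking $C=\varnothing$ shows that $M_B$ has total mass $1$.

By Proposition 3.1(b) and Kolmogorov's extension theorem, there is a unique probability measure $\mu'$ on $A^G$ with these marginals. It is $G$-invariant, fully supported and $n$-admissible.

Finally, let $J\subset L^n$ be finite and $n$-convex. By Proposition 3.1(c),
$$M_J=\mu_JD^n_{H,J}=\nu_J.$$
Every finite subset of $L^n$ lies in such a $J$, by Proposition 3.1(a) and (b). Hence $\mu'_{L^n}=\nu$. ∎

Proposition 4.1 requires exact agreement on small sets. The following lemma obtains this from approximate agreement.

**Lemma 4.2.** *Let $K$ be a finite set and $\sigma$ a fully supported $H$-invariant probability measure on $K^H$. Let $W\subset H$ be finite and $0<\varepsilon<1$. If $\sigma'$ is an invariant probability measure with $\sigma'_W$ sufficiently close to $\sigma_W$, then*
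$$(1-\varepsilon)\sigma'_W+\varepsilon\tau_W=\sigma_W$$
*for some invariant probability measure $\tau$.*

*Proof.* Let $\mathcal P$ be the finite-dimensional convex set of $W$-marginals of invariant probability measures. It suffices to show that $\sigma_W$ lies in its relative interior. Indeed, $\sigma_W+\frac{1-\varepsilon}{\varepsilon}(\sigma_W-\sigma'_W)$ then belongs to $\mathcal P$ when $\sigma'_W$ is close to $\sigma_W$.

Suppose not. A supporting hyperplane gives a function $\varphi$ of the coordinates in $W$ such that $\tau\mapsto\int\varphi\,d\tau$ is nonconstant on invariant probability measures and is minimized at $\sigma$. Put
$$\Psi(x)=\sum_{h\in W}\varphi(hx).$$
Write $x^a$ for $x$ with its coordinate at the identity replaced by $a$.

Let $(x,y)$ be any random pair of configurations with $H$-invariant joint law. Form $x(s)$ by using $y_h$ in place of $x_h$, independently at each site, with probability $s$. The expectation $\mathbb E\varphi(x(s))$ is a polynomial in $s$. Differentiate one site of $W$ at a time, as in the Margulis–Russo formula, and translate that site to the identity. This gives
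$$\frac{d}{ds}\mathbb E\varphi(x(s))=\mathbb E\bigl(\Psi(x(s)^{y_1})-\Psi(x(s)^{x_1})\bigr).\tag{6}$$

If $\Psi$ does not depend on the coordinate at the identity, take $x,y$ independent with arbitrary invariant laws. Then (6) shows that $\int\varphi\,d\tau$ is constant, a contradiction.

Otherwise, let $x$ have law $\sigma$. Let $y$ be the equivariant function of $x$ for which $y_1$ minimizes $a\mapsto\Psi(x^a)$, with ties broken by a fixed order on $K$. At $s=0$, the derivative (6) equals
$$\mathbb E\bigl(\min_a\Psi(x^a)-\Psi(x)\bigr).$$
This is negative because $\sigma$ has full support. Since the law of $x(s)$ is invariant, this contradicts the minimality of $\sigma$. ∎

## 5. Proof of Theorem B

Let $\mathcal A\subset\operatorname{Act}(G)$ consist of the actions isomorphic to a product
$$(A^G,\mu)\times\bigl((\{0,1\}^{\mathbb N})^G,\ \text{uniform product measure}\bigr),\tag{7}$$
with $A$ finite and $\mu$ admissible. The set $\mathcal A$ is nonempty and conjugation invariant. Its members are free because of the Bernoulli factor.

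For an action $\alpha$ and a function $p$ on $X$, write $p^\alpha_g=p\circ\alpha(g)^{-1}$. Write $p\approx_\varepsilon p'$ if $m\{p\ne p'\}\le\varepsilon$.

**Proposition 5.1.** *Let $\alpha\in\mathcal A$, and let $U$ be a neighborhood of $\alpha$ in $\operatorname{Act}(G)$. The closure of $\{\gamma|_H:\gamma\in\mathcal A\cap U\}$ contains a neighborhood of $\alpha|_H$.*

*Proof.* **Step 1: choosing the neighborhood.** In the model (7) of $\alpha$, consider the functions that read, at the identity, the finite-alphabet coordinate and finitely many Bernoulli bits. Their translates generate the measure algebra.

After enlarging $A$, we can therefore choose such a function $p:X\to A$, a finite set $F\subset G$ containing $1$, and $\varepsilon\in(0,1)$, so that
$$U\supset\{\gamma:p^\gamma_f\approx_{8\varepsilon}p^\alpha_f\text{ for all }f\in F\}.\tag{8}$$
The law $\mu$ of $(p^\alpha_g)_{g\in G}$ is admissible. Choose $n$ such that $\mu$ is $(n-1)$-admissible and $F\subset L:=L^n$.

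Let $F_0$ be a set of representatives for the finitely many $H$-orbits in $L$. This identifies $A^L$ with $(A^{F_0})^H$. For $\beta\in\operatorname{Act}(H)$, define a $\beta$-equivariant map $\Phi^\beta:X\to A^L$ by
$$\Phi^\beta_{hf}=p^\alpha_f\circ\beta(h)^{-1}\qquad(h\in H,\ f\in F_0).$$
Each coordinate depends continuously in measure on $\beta$. For $\beta=\alpha|_H$, we have $\Phi^\beta_z=p^\alpha_z$ for all $z\in L$.

There is a finite $W\subset H$ such that every subset of $L$ of diameter at most $w_n$ has an $H$-translate inside $WF_0$. Apply Lemma 4.2 to $\mu_L$ and $W$. We obtain a neighborhood $V$ of $\alpha|_H$ such that every $\beta\in V$ satisfies:

- **(V1)** $\Phi^\beta_f\approx_\varepsilon p^\alpha_f$ for all $f\in F$.
- **(V2)** For some $H$-invariant probability measure $\tau$ on $A^L$, the measure $(1-\varepsilon)\Phi^\beta_*m+\varepsilon\tau$ has the same marginal as $\mu$ on every subset of $L$ of diameter at most $w_n$.

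Fix $\beta\in V$. Let $q:X\to Q$ be a measurable function into a finite cyclic group, let $T\subset H$ be finite with $1\in T$, and let $0<\eta\le\varepsilon$. It suffices to find $\gamma\in\mathcal A\cap U$ with
$$q^\gamma_t\approx_{2\eta}q^\beta_t\qquad(t\in T).\tag{9}$$
Refining $q$, we may assume that $\Phi^\beta_f=c_f\circ q$ for all $f\in F$, for some maps $c_f:Q\to A$.

**Step 2: encoding $q$.** We record $q$ using a one-time pad, so that it is invisible on sets of small diameter.

Sample $\omega\in X$ with law $m$. Using one independent coin toss, let $\xi\in A^L$ equal $\Phi^\beta(\omega)$ with probability $1-\varepsilon$, and let it be an independent sample from $\tau$ otherwise. Independently of all this, take independent uniform $Q$-valued variables $a_z$ for $z\in L$ and $b_z$ for $z\in L\setminus H$.

Since $H$ is infinite, there is $h_0\in H$ with $\rho(1,h_0)>w_n$. Set
$$b_h=q^\beta_h(\omega)+a_{hh_0}\qquad(h\in H).$$
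The law $\nu^*$ of $(\xi,a,b)$ on $(A\times Q^2)^L$ is $H$-invariant.

Let $\tilde\mu$ be the product of $\mu$ with the uniform product measure on $(Q^2)^G$. It is $(n-1)$-admissible. Suppose $J\subset L$ has diameter at most $w_n$. The sites $hh_0$, for $h\in J\cap H$, are distinct and lie outside $J$. Hence $(a_z,b_z)_{z\in J}$ is uniform and independent of $(\omega,\xi)$. By (V2), $\nu^*_J=\tilde\mu_J$.

The measure
$$\nu=(1-\eta)\nu^*+\eta\,\tilde\mu_L$$
has these same marginals and has full support. By Proposition 4.1, it is the marginal on $L$ of an admissible measure $\mu'$ on $(A\times Q^2)^G$.

**Step 3: placing the new action on $X$.** Let $\gamma$ be the action (7) built from $\mu'$. On its space, define $p'=\xi_1$ and $q'=b_1-a_{h_0}$. Then
$$(p')^\gamma_f=\xi_f,\qquad(q')^\gamma_t=b_t-a_{th_0}.$$
By the definition of $\nu$, the law of $((q')^\gamma_t)_{t\in T}$ is within $\eta$ in total variation of the law of $(q^\beta_t)_{t\in T}$. Also $(p')^\gamma_f\approx_{2\varepsilon}c_f\circ q'$ for $f\in F$.

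Both probability spaces are standard and atomless. We can therefore identify the space of $\gamma$ with $(X,m)$ so that
$$(q')^\gamma_t\approx_\eta q^\beta_t\qquad(t\in T).$$
The case $t=1$ gives $q'\approx_\eta q$, and (9) follows.

For $f\in F$, (V1) gives
$$(p')^\gamma_f\approx_{2\varepsilon}c_f\circ q'\approx_\varepsilon c_f\circ q=\Phi^\beta_f\approx_\varepsilon p^\alpha_f.$$
The case $f=1$ gives $p'\approx_{4\varepsilon}p$. Hence $p^\gamma_f\approx_{8\varepsilon}p^\alpha_f$ for all $f\in F$, and $\gamma\in U$ by (8). ∎

**Proof of Theorem B.** We may assume that $H$ is infinite. We use two standard facts about countable groups [GK, GTW; see also Ke, §10]. The free actions form a $G_\delta$ set. Every conjugation-invariant set of actions with the Baire property is meager or comeager.

Let $\mathcal Z$ be the set of free actions in the closure of $\mathcal A$. It is a nonempty Polish space in which $\mathcal A$ is dense. Let $r:\mathcal Z\to\operatorname{Act}(H)$ be restriction.

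Suppose $r(\mathcal Z)$ is covered by countably many closed nowhere dense sets $N_i$. By Baire's theorem, some $r^{-1}(N_i)$ has nonempty interior in $\mathcal Z$. It then contains $\mathcal A\cap U$ for a neighborhood $U$ of some $\alpha\in\mathcal A$. By Proposition 5.1, $N_i$ has nonempty interior, a contradiction.

Thus $r(\mathcal Z)$ is nonmeager. It is analytic and conjugation invariant, so it is comeager. ∎

## 6. Proofs of Theorem A and Corollary C

We use the following facts from geometric group theory.

- **(G1)** If $E$ is hyperbolically embedded in $G$, then $E\cap gEg^{-1}$ is finite for every $g\notin E$ [DGO, Proposition 4.33].
- **(G2)** Conjugates of peripheral subgroups of a relatively hyperbolic group are hyperbolically embedded [DGO, Remark 4.26 and Proposition 4.28].
- **(G3)** A loxodromic WPD element lies in a virtually cyclic hyperbolically embedded subgroup [DGO, Theorem 6.8]. So does an infinite-order element of a relatively hyperbolic group that is not conjugate into a peripheral subgroup [O1].
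- **(G4)** An infinite torsion subgroup of a countable relatively hyperbolic group is conjugate into a peripheral subgroup, since it is infinite and has no loxodromic element [Hr, Theorem 1.1 and §3.1].

**Proof of Theorem A.** We first find a hyperbolically embedded subgroup $E\ge H$ that is abelian or virtually cyclic. If $H$ is a torsion group, we are in case (1), and (G2) and (G4) provide $E$. Otherwise, (G2) and (G3) provide such a subgroup $E$ containing an infinite-order element of $H$. Since $H$ centralizes that element, (G1) gives $H\le E$.

By (G1), $E(H)\subset E$. Conversely, either $E$ is abelian or $H$ has finite index in $E$, so $E\subset E(H)$. Thus $E=E(H)$.

*Sufficiency.* Suppose $E$ is abelian, and $H$ is unbounded or weakly isomorphic to $E$. By Theorem B, the $E$-actions that extend to free $G$-actions form a comeager set. By Ageev's theorem, their restrictions to $H$ form a comeager set.

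*Necessity.* Suppose $H\le G$ has the extension property. Then so does $H\le E$. By Ageev's theorem, it remains only to prove that $E$ is abelian.

We may assume that $E$ is virtually cyclic. Choose $h\in H$ of infinite order with $\langle h\rangle$ normal in $E$. A generic transformation has abelian centralizer [CS] and is not conjugate to its inverse [dJ]. Preimages of comeager sets under $\operatorname{Act}(H)\to\operatorname{Act}(\langle h\rangle)$ are comeager [M]. Hence there is a free $E$-action $\alpha$ for which $\alpha(h)$ has both properties.

Each $g\in E$ conjugates $h$ to $h$ or to $h^{-1}$, and the second possibility is excluded. So $\alpha(E)$ lies in the abelian centralizer of $\alpha(h)$. Since $\alpha$ is injective, $E$ is abelian. ∎

**Example.** The infinite virtually cyclic subgroups of $\mathrm{PSL}_2(\mathbb Z)$ are cyclic or dihedral. So for $g$ of infinite order, $\langle g\rangle\le\mathrm{PSL}_2(\mathbb Z)$ has the extension property exactly when $g$ is not conjugate to $g^{-1}$.

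**Proof of Corollary C.** (1) The group $E(\langle g\rangle)$ is torsion-free and virtually cyclic, hence cyclic. Theorem A applies. For the statement about words, take $G$ to be a free group of finite rank.

(2) Such a group contains a hyperbolically embedded copy of $F_2$ [DGO, Theorem 2.24; O2]. A generic pair of transformations generates a dense subgroup of $\operatorname{Aut}(X,m)$ [P]. By Theorem B, some $F_2$-action with dense image extends to a free action of the whole group. Torsion-free cocompact lattices in $\mathrm{Sp}(2,1)$ give examples with property (T). ∎
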